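# The exact approximation threshold of Egalitarian Stable Roommates with short lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time 2(d+1)/(d+4)-approximation algorithm for the egalitarian stable roommates problem with preference lists of length at most d. This improves the best known ratio for every d ≥ 3. We also show that any smaller constant ratio is NP-hard under the Unique Games Conjecture, of which a proof was recently announced. More generally, we determine the threshold for every nonnegative cost that is a nondecreasing function of rank. It is the value of an explicit linear program with two constraints.

## 1. Introduction

An instance of **d-SRI** is a simple graph G = (A,E) of maximum degree at most d, in which every vertex, or *agent*, strictly ranks its neighbours. Write rk_v(u) ∈ {1,…,d} for the position of u in v's list. An edge uv outside a matching M *blocks* M if each of u and v is unmatched or prefers the other to its partner. A matching is *stable* if no edge blocks it, and an instance is *solvable* if it has a stable matching.

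Given a solvable instance, **EGAL d-SRI** asks for a stable matching M minimising the sum of rk_v(M(v)) over the matched agents v.

### Previous results

For unbounded lists, Feder [9, 10] proved NP-hardness and gave a 2-approximation. Other 2-approximations are due to Gusfield and Pitt [12] and to Teo and Sethuraman [23].

Cseh, Irving and Manlove [6] showed that EGAL d-SRI is polynomial-time solvable for d = 2 and NP-hard for d = 3. They gave a (2d+3)/7-approximation for d ∈ {3,4,5}. They asked for better ratios or matching inapproximability bounds. They also asked whether minimum-weight stable matching can be approximated within a factor below 2 when d is small.

Later work treats parameterised algorithms [3, 5] and the NP-hardness of other objectives with short lists [22]. To my knowledge, the best known ratios have remained those of [6] for d ≤ 5, and 2 for d ≥ 6; see the 2026 account in [5]. The known reductions for short lists [6, 22] start from Vertex Cover in cubic graphs and yield only gaps very close to 1.

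### New results

Call a problem *UG-hard* if it is NP-hard provided that Khot's Unique Games Conjecture holds. A September 2026 preprint of OpenAI [19] gives a proof of that conjecture. With that theorem, "UG-hard" can be read as "NP-hard" throughout. I keep the term to make the dependence visible.

**Theorem 1.** Let d ≥ 3 and ε > 0 be fixed.

1. EGAL d-SRI has a deterministic polynomial-time approximation algorithm with ratio 2(d+1)/(d+4).
2. Approximating it within 2(d+1)/(d+4) − ε is UG-hard.
3. Independently of the Unique Games Conjecture, approximating it within (d+1)/(3+(d−2)/√2) − ε is NP-hard.

| d | 3 | 4 | 5 | 6 | general d ≥ 6 |
|---|---|---|---|---|---|
| previous ratio | 9/7 | 11/7 | 13/7 | 2 | 2 |
| new ratio, tight by part 2 | **8/7** | **5/4** | **4/3** | **7/5** | **2 − 6/(d+4)** |

Parts 1 and 2 are a special case of a general theorem. A *score vector* φ consists of rationals 0 ≤ φ₁ ≤ … ≤ φ_d with φ_d > 0. The problem **φ-SRI** asks for a stable matching of a solvable d-SRI instance that minimises

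$$\operatorname{cost}(M)=\sum_{v\text{ matched}}\varphi_{\operatorname{rk}_v(M(v))}.$$

Let OPT denote the minimum. Define vectors c, ℓ and s, indexed by the following *types*.

| type t | range | c_t | ℓ_t | s_t |
|---|---|---|---|---|
| F_r | 1 ≤ r ≤ d | 2φ_r | 2φ_r | d+1−2r |
| P_{a,b} | 1 ≤ a ≤ d−1, 2 ≤ b ≤ d | φ_a+φ_b | (φ_a+φ_b+φ_{a+1}+φ₁)/2 | d+1−a−b |
| T_r | 2 ≤ r ≤ d−1 | 2φ_r | φ₁+φ_{r+1} | d+1−2r |

Put

$$\alpha(\varphi)=\max\{\,c\cdot x:\ \ell\cdot x=1,\ s\cdot x\ge0,\ x\ge0\,\}.\tag{1}$$

Suitable equal weights on F₁ and F_d give a feasible point of value 1. Also 0 ≤ c_t ≤ 2ℓ_t for all t. Hence 1 ≤ α(φ) ≤ 2, and the maximum is attained at a rational point. By scaling,

$$x\ge0\ \text{ and }\ s\cdot x\ge0\quad\Longrightarrow\quad c\cdot x\le\alpha(\varphi)\,\ell\cdot x.\tag{2}$$

This includes the case ℓ·x = 0, in which c·x = 0.

**Theorem 2.** For every d ≥ 3 and every score vector φ, the problem φ-SRI has a deterministic polynomial-time α(φ)-approximation algorithm. For every ε > 0, approximating it within α(φ) − ε is UG-hard.

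Theorem 2 also answers the weighted question of [6] negatively. The factor 2 is optimal already for d = 3 and monotone 0/1 costs (Corollary 8).

### Methods and credit

The algorithm combines known ideas:

- the symmetric bipartite relaxation, used by Dean and Munshi [7];
- medians of stable matchings [4, 23];
- rounding a half-integral solution towards a known feasible one, as in Hochbaum, Megiddo, Naor and Tamir [13].

Encoding a vertex by a preference cycle, and an edge by a potential blocking pair, follows [6, 9, 22].

There are two new ingredients. The first is an analysis that splits the rounded matching into the types above and constrains their mixture by a counting inequality. The second is a reduction that realises every mixture satisfying this inequality, with lists of length at most d and negligible extra cost.

## 2. The algorithm

A stable matching of a solvable roommates instance can be found in polynomial time [11, 14]. We also use three standard facts about bipartite instances with strict, possibly incomplete lists [11].

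- **(B1)** All stable matchings cover the same agents.
- **(B2)** Given two stable matchings, assign to each matched left agent the better of its two partners. The result is a stable matching in which each matched right agent has the worse of its two partners. The same holds with "better" and "worse" exchanged.
- **(B3)** A stable matching of minimum total edge weight can be found in polynomial time [15, 21].

### 2.1 Relaxation and rounding

Find a stable matching S of the given instance, and let A₀ be the set of agents it covers.

Form a bipartite instance B with a left copy v′ and a right copy v″ of each agent v. Each edge uv gives two edges u′v″ and v′u″, and the copies inherit their preferences. A matching M of G lifts to the matching {v′M(v)″ : v matched} of B. An edge uv blocks M exactly when u′v″ blocks the lift. So M is stable if and only if its lift is.

Apply (B1) to the lift of S. Every stable matching of B then has the form {v′π(v)″ : v ∈ A₀} for a permutation π of A₀. Call these permutations *admissible*. They have no fixed points, because G has no loops.

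The partner of v″ is π⁻¹(v)′. Exchanging the two sides of B shows that π⁻¹ is admissible whenever π is. The admissible involutions are exactly the stable matchings of G.

For admissible π and σ, let (π∧σ)(v) be the better of π(v) and σ(v) in v's list, and let (π∨σ)(v) be the worse. By (B2), both π∧σ and π∨σ are admissible, and

$$(\pi\wedge\sigma)^{-1}=\pi^{-1}\vee\sigma^{-1},\qquad(\pi\vee\sigma)^{-1}=\pi^{-1}\wedge\sigma^{-1}.\tag{3}$$

**Algorithm.**

1. Give each edge u′v″ the weight $\tfrac12(\varphi_{\operatorname{rk}_u(v)}+\varphi_{\operatorname{rk}_v(u)})$. Use (B3) to find an admissible π of minimum weight L.
2. Set f = π∧π⁻¹ and g = π∨π⁻¹.
3. Output M = f∨(S∧g).

Thus M(v) is the median of f(v), S(v) and g(v) in v's list. The running time is polynomial, even if d and φ are part of the input.

**Lemma 3.** We have g = f⁻¹, and M is a stable matching of G. Moreover,

$$\sum_{v\in A_0}\lambda(v)=L\le\mathrm{OPT},\qquad\text{where }\ \lambda(v)=\tfrac12\bigl(\varphi_{\operatorname{rk}_v(f(v))}+\varphi_{\operatorname{rk}_v(g(v))}\bigr).$$

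*Proof.* By (3), f⁻¹ = π⁻¹∨π = g. The permutation M is admissible, and (3) gives M⁻¹ = g∧(S∨f). Since v weakly prefers f(v) to g(v), this also maps v to the median of f(v), S(v) and g(v). So M is an admissible involution, and hence a stable matching.

The sum equals L because {f(v), g(v)} = {π(v), π⁻¹(v)} for every v. The lift of an optimal stable matching has weight OPT, so L ≤ OPT. ∎

### 2.2 Analysis

Write r(v) = rk_v(M(v)). Call (d+1)/2 − r(v) the *slack* of v.

**Lemma 4.** The total slack of the agents in A₀ is nonnegative.

*Proof.* There are Σ_{v∈A₀}(r(v)−1) ordered pairs (v,u) in which v ∈ A₀ prefers u to M(v). For each such pair, stability implies that u is matched and ranks v below M(u). A fixed u ranks at most d − r(u) agents below M(u). Therefore Σ(r(v)−1) ≤ Σ(d−r(u)), with both sums over A₀. This is the claim. ∎

*Proof of the upper bound in Theorem 2.* Start with x = 0, and account for the agents of A₀ as follows.

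**Agents v with f(v) = g(v).** Put r = r(v) and add 1/2 to the coordinate t = F_r. The agent has cost c_t/2 and slack s_t/2, and λ(v) = ℓ_t/2.

**Agents v with M(v) strictly between f(v) and g(v).** Here r = r(v) lies in {2,…,d−1}. Add 1/2 to the coordinate t = T_r. The agent has cost c_t/2 and slack s_t/2. By monotonicity, λ(v) ≥ (φ₁+φ_{r+1})/2 = ℓ_t/2.

**The remaining agents.** Each satisfies either M(u) = f(u) ≠ g(u) or M(v) = g(v) ≠ f(v). For an edge uv of M, the identity g = f⁻¹ gives

$$f(u)=v\iff g(v)=u,\qquad g(u)=v\iff f(v)=u.$$

So M pairs the agents u of the first kind with the agents v of the second kind. For each such pair, put a = r(u) ≤ d−1 and b = r(v) ≥ 2, and add 1 to the coordinate t = P_{a,b}. The pair has cost c_t and slack s_t, and

$$\lambda(u)+\lambda(v)\ge\tfrac12(\varphi_a+\varphi_{a+1})+\tfrac12(\varphi_1+\varphi_b)=\ell_t.$$

Summing over all cases gives cost(M) = c·x. Lemma 3 gives ℓ·x ≤ OPT, and Lemma 4 gives s·x ≥ 0. By (2), cost(M) ≤ α(φ)·OPT. ∎

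## 3. The matching lower bound

Write ind(H) for the independence number of a graph H. We use the following theorem of Bansal and Khot [2], restated in this form in [1, Appendix A].

**Theorem BK.** For every δ > 0, it is UG-hard to distinguish the following two cases for an n-vertex graph H:

- H has two disjoint independent sets, each of size at least (1/2−δ)n;
- ind(H) ≤ δn.

Fix d ≥ 3, a score vector φ, and a nonzero vector x of nonnegative integers with s·x ≥ 0. Constants in O(·) depend only on these data. Given a graph H on {1,…,n} with n ≥ 2, we construct an instance I(H,x).

### 3.1 Construction

**Step 1: gadgets.** For each vertex h of H, create a *block*, also called h. It contains one *gadget* (h,t) for each type t with x_t > 0.

A gadget of type t has *main agents* u_i and w_i, with indices modulo k_t = x_t n² ≥ 4. We prescribe some positions in their lists. Here "j: z" means that z is in position j.

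| type | list of u_i | list of w_i |
|---|---|---|
| F_r | r: w_i | r: u_i |
| P_{a,b} | a: w_i; a+1: w_{i+1} | 1: u_{i−1}; b: u_i |
| T_r | 1: w_{i−1}; r: w_i; r+1: w_{i+1} | 1: u_{i−1}; r: u_i; r+1: u_{i+1} |

The edges w_{i+1}u_i have *sign* +, and the edges u_{i+1}w_i have sign −. Thus an F-gadget has no signs, a P-gadget has the sign +, and a T-gadget has both signs.

**Step 2: paths.** In each gadget with the sign +, replace the edge w₁u₀ by a path

$$w_1,\ p_1^+,\ q_1^+,\ p_2^+,\ q_2^+,\ \dots,\ p_n^+,\ q_n^+,\ u_0.$$

The agent p₁⁺ takes the position of u₀ in w₁'s list, and q_n⁺ takes the position of w₁ in u₀'s list. Each new agent ranks its successor on the path first and its predecessor last.

In each T-gadget, do the same with u and w exchanged. This replaces u₁w₀ by a path through new agents p_j⁻ and q_j⁻.

Call the edges now present *gadget edges*. Let first(v) and last(v) be v's best and worst neighbours along gadget edges. The table and the path rule give last(first(v)) = v for every v. So first and last are mutually inverse permutations of each gadget.

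**Step 3: conflict edges.** Take an edge hj of H, a type t with x_t > 0, and a sign σ of that type. Join the agent p_j^σ of gadget (h,t) to the agent p_h^σ of gadget (j,t). Both endpoints rank this edge between their two path edges. Do this for all such choices. Path agents then have lists of length at most 3 ≤ d.

**Step 4: padding edges.** For a main agent v, call an empty position before last(v) a *hole*. Call a position after last(v), up to position d, a *spare*.

If v has m gadget edges and last(v) is in position ρ, then v has ρ−m holes and d−ρ spares. For u_i and w_i together, the number of spares minus the number of holes is therefore

- 2(d+1−2r) in types F_r and T_r;
- (d−2a)+(d+2−2b) in type P_{a,b}.

In every case this equals 2s_t. Over a whole block, the difference is 2n²(s·x) ≥ 0. So we can fix an injection ι from the holes of a block to its spares. The main agents and their prescribed positions are the same in all blocks, and we use the same ι in each.

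Fill each hole η as follows. Suppose that η is position j of an agent v in block h.

- If h−j ≥ 1, join v to the owner of the spare ι(η) **in block h−j**. The new edge occupies that hole and that spare.
- Otherwise, create two new *dummy* agents that rank each other first. Join one of them to v. This edge occupies the hole and is second in the dummy's list.

Finally, delete the unused spares. This completes I(H,x).

Each spare is used at most once, so all lists have length at most d. Every hole is filled, so the main agents' gadget edges have exactly the prescribed ranks.

The graph is simple. A padding edge between main agents joins different blocks, which no other edge between main agents does. Moreover, its endpoints determine the hole it fills: the hole belongs to the endpoint in the later block, and its position is the difference of the block numbers.

The construction takes polynomial time. There are O(n²) path agents. Dummies are created only for the first d blocks, so there are also only O(n²) dummies.

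### 3.2 The stable matchings of I(H,x)

Define the following perfect matchings of a gadget, called its *states*.

- **State 0** consists of all edges u_iw_i and all edges p_j^σ q_j^σ.
- **State +** exists in P- and T-gadgets. It consists of the edges w_{i+1}u_i for i ≠ 0 and the path edges w₁p₁⁺, q₁⁺p₂⁺, …, q_n⁺u₀. In a T-gadget it also contains all edges p_j⁻q_j⁻.
- **State −** exists in T-gadgets and is defined symmetrically.

**Lemma 5.** Every stable matching of I(H,x) is perfect and contains no padding edge.

*Proof.* The two dummies of a pair are mutual first choices, so they are matched together. We show, by induction on the block number, that every agent v of a block is matched to last(v) or to someone better.

Let u = last(v), so that v = first(u). Every entry z above v in u's list fills a hole. Hence z is either a dummy, or an agent of an earlier block that ranks u below last(z). By induction, u is not matched to any such z. So if v were unmatched, or matched below u, then uv would block.

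This proves the claim. It follows that everyone is matched and that no edge occupying a spare is used. ∎

**Lemma 6.** The stable matchings of I(H,x) are exactly the matchings that consist of the dummy pairs and one state of each gadget, subject to the following condition:

(∗) For each type t and each sign σ, the set {h : gadget (h,t) is in state σ} is independent in H.

In particular, I(H,x) is solvable, since all gadgets may be put in state 0.

*Proof.* Let M be stable. By Lemma 5, it is perfect and uses no padding edge. Call v *satisfied* if M(v) = first(v).

Consider a gadget with the sign +, and omit the superscripts on its + path. The following implications hold.

- If w₁ is satisfied, it is matched to p₁. Then q₁, which has only two neighbours, must be satisfied. In the same way, if q_j is satisfied and j < n, then q_{j+1} is satisfied.
- If q_n is satisfied, then u₀ is matched to last(u₀) and prefers w₀. By stability, w₀ has a partner that it prefers to u₀. Apart from padding, the only such entry is first(w₀). So w₀ is satisfied.
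- For i ≠ 0, if w_{i+1} is satisfied, then u_i is matched to last(u_i). The same argument shows that w_i is satisfied.

These implications form a cycle

$$w_1\Rightarrow q_1\Rightarrow\dots\Rightarrow q_n\Rightarrow w_0\Rightarrow w_{-1}\Rightarrow\dots\Rightarrow w_2\Rightarrow w_1.$$

So either all of these agents are satisfied or none is.

If all are satisfied, call the sign + *active*. Then M contains the edges w_{i+1}u_i for i ≠ 0, together with w₁p₁, q₁p₂, …, q_nu₀. These cover all main agents and the whole + path.

If none is satisfied, then each q_j is matched to p_j. In that case no main agent uses an edge of sign + or an edge of the + path.

The same dichotomy holds for the sign − in a T-gadget. The two signs cannot both be active, since they would give the main agents different partners. If no sign is active, as is always the case in an F-gadget, the only edges left for the main agents are the edges u_iw_i. Hence every gadget is in one of its states.

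Now consider any matching that consists of the dummy pairs and one state of each gadget. We determine which edges block it.

- A padding edge does not block. Its dummy endpoint, or the endpoint at which it occupies a spare, prefers its own partner.
- An edge joining v to last(v) does not block, because v's partner is at least as good as last(v).
- The only other gadget edges are the edges u_iw_i of T-gadgets. In state 0 they belong to the matching. In state +, the agent w_i has its first choice, and in state −, the agent u_i does. So they do not block.
- An agent p_j^σ has its last choice if its gadget is in state σ, and its first choice otherwise. So a conflict edge for the sign σ blocks exactly when both of its gadgets are in state σ.

Thus such a matching is stable if and only if (∗) holds. ∎

### 3.3 The gap

The joint cost of u_i and w_i can be read from the table in Step 1:

$$\begin{array}{ll}
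c_t&\text{in state }0,\\
\varphi_{a+1}+\varphi_1=2\ell_t-c_t&\text{in state }+\text{ of type }t=P_{a,b},\\
\varphi_{r+1}+\varphi_1=\ell_t&\text{in states }\pm\text{ of type }t=T_r.
\end{array}\tag{4}$$

Path agents and dummies contribute a nonnegative total cost of O(n²).

**Lemma 7.** The instance I(H,x) has the following properties.

1. If ind(H) ≤ δn, then OPT ≥ (1−2δ)n³(c·x).
2. If H has two disjoint independent sets of size at least (1/2−δ)n, then OPT ≤ n³(ℓ·x + 2δ c·x) + O(n²).

*Proof.* For part 1, Lemma 6 shows that in any stable matching at least (1−2δ)n gadgets of each type t are in state 0. The main agents of each such gadget cost x_t n² c_t.

For part 2, shrink the larger set so that both sets, J₊ and J₋, have the same size βn. Then 1/2−δ ≤ β ≤ 1/2. Put gadget (h,t) in state σ if h ∈ J_σ and type t has the sign σ. Put all other gadgets in state 0. By Lemma 6, this gives a stable matching.

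For every type t, the cost of u_i and w_i, averaged over the n blocks, is

$$(1-2\beta)c_t+2\beta\ell_t.$$

For T-types this is immediate from (4). For P-types it equals (1−β)c_t + β(2ℓ_t−c_t), as (4) requires. For F-types it holds because c_t = ℓ_t. This average is at most ℓ_t + 2δc_t. Multiply by x_t n³, sum over t, and add the O(n²) cost of the other agents. ∎

*Proof of the lower bound in Theorem 2.* Scale a rational optimum of (1) to an integer vector x. Then ℓ·x > 0 and c·x = α(φ) ℓ·x. The ratio of the two bounds in Lemma 7 is

$$\frac{(1-2\delta)\,\alpha(\varphi)}{1+2\delta\,\alpha(\varphi)+O(1/n)}.$$

For a sufficiently small constant δ and all sufficiently large n, this exceeds α(φ) − ε. Graphs of bounded size can be handled by exhaustive search. An (α(φ)−ε)-approximation algorithm would therefore distinguish the two cases of Theorem BK. ∎

## 4. The egalitarian cost: proof of Theorem 1

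Let φ_r = r. Parts 1 and 2 follow from Theorem 2 once we show that α(φ) = 2(d+1)/(d+4).

The type t = P_{1,d} has c_t = d+1, ℓ_t = (d+4)/2 and s_t = 0. Hence α(φ) ≥ 2(d+1)/(d+4).

For the reverse inequality, put θ = (d−2)/(d−1), so that 0 < θ < 1, and define

$$D_t=2(d+1)\ell_t-(d+4)c_t-2\theta s_t.$$

It suffices to prove that D_t ≥ 0 for all t. Every feasible point x of (1) then satisfies (d+4) c·x ≤ 2(d+1) − 2θ s·x ≤ 2(d+1).

**Type F_r.** Here c_t = ℓ_t = 2r, so

$$D_t=2r(d-2)-2\theta(d+1-2r)\ \ge\ 2(d-2)-2\theta(d-1)=0.$$

**Type P_{a,b}.** Here c_t = d+1−s_t and 2ℓ_t = 2a+b+2 = d+3+a−s_t. Since b ≤ d, we have s_t ≥ 1−a. Therefore

$$D_t=(d+1)(a-1)+(3-2\theta)s_t\ \ge\ (a-1)(d-2+2\theta)\ \ge\ 0.$$

**Type T_r.** Here c_t = 2r and ℓ_t = r+2. Since r ≤ d−1,

$$\tfrac12D_t=(2-\theta)(d+1)-(3-2\theta)r\ \ge\ 5-d+\theta(d-3)=\frac{d+1}{d-1}>0.$$

This proves parts 1 and 2.

For part 3, let x be the unit vector of the type P_{1,d}. The agents u_i and w_i together cost d+1 in state 0 and 3 in state +. By Lemma 6, the instance I(H,x) has

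$$\mathrm{OPT}=n^3\Bigl(d+1-(d-2)\frac{\operatorname{ind}(H)}{n}\Bigr)+O(n^2).\tag{5}$$

For every δ > 0, it is NP-hard to distinguish ind(H) ≥ (1−1/√2−δ)n from ind(H) ≤ δn. This is the independent-set theorem of Khot, Minzer and Safra [16], whose hypothesis was established in the work on 2-to-2 games that includes [8] and was completed in [17].

By (5), as n → ∞ and δ → 0, the resulting gap tends to

$$\frac{d+1}{d+1-(d-2)(1-1/\sqrt2)}=\frac{d+1}{3+(d-2)/\sqrt2}.$$

This proves part 3. ∎

**Remark.** By (5), part 2 needs only the hardness of distinguishing ind(H) ≥ (1/2−δ)n from ind(H) ≤ δn. Khot and Regev [18] proved this UG-hard, and the preprint [20] gives a direct NP-hardness proof. So either of [19] and [20] makes 2(d+1)/(d+4) the exact threshold assuming only P ≠ NP.

## 5. Other costs

**Corollary 8.** Let d ≥ 3. Each of the following objectives, minimised over the stable matchings of a d-SRI instance, can be approximated in polynomial time within the stated ratio. Any smaller constant ratio is UG-hard.

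1. The number of agents matched to their d-th choice: ratio 2.
2. The number of matched agents who do not get their first choice: ratio 2.
3. The egalitarian cost with ranks counted from 0: ratio 2 − 2/d.

*Proof.* We compute α(φ) and apply Theorem 2. Recall that α(φ) ≤ 2 always holds.

For part 1, φ = (0,…,0,1). The type P_{1,d} has c_t = 1, ℓ_t = 1/2 and s_t = 0.

For part 2, φ = (0,1,…,1). The type T₂ has c_t = 2, ℓ_t = 1 and s_t = d−3 ≥ 0.

For part 3, φ_r = r−1. Every type satisfies c_t ≤ (2−2/d)ℓ_t:

- for F_r, we have c_t = ℓ_t;
- for T_r, we have c_t/ℓ_t = 2−2/r;
- for P_{a,b}, we have 2ℓ_t = 2a+b−2 ≤ ad, so c_t = 2ℓ_t − a ≤ (2−2/d)ℓ_t.

Equality holds for P_{1,d}, which has s_t = 0. ∎

By part 1, minimum-weight stable matching is UG-hard to approximate within 2 − ε even when lists have length at most 3 and each agent's costs are nondecreasing and lie in {0,1}. The 2-approximations for monotone and U-shaped costs [10, 23] are therefore optimal, in the same sense, already for d = 3.
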